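\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Factorial speed is not determined \\ by bipartite, co-bipartite and split graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hereditary class of graphs is factorial if it contains $2^{\Theta(n\log n)}$ labelled graphs on $n$ vertices.
In 2011, Lozin, Mayhill and Zamaraev conjectured that a hereditary class is factorial if and only if the fastest
of its bipartite, co-bipartite and split subclasses is factorial. We disprove this conjecture.
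Our main counterexample is an explicit class defined by finitely many forbidden induced subgraphs.
Its three subclasses admit an implicit representation, and yet the class is superfactorial, even if only its perfect graphs are counted.
If infinitely many forbidden induced subgraphs are allowed, then a counterexample can have speed at least $2^{n^{2-\eps}}$ for any fixed $\eps>0$,
which is best possible. We also give counterexamples of arbitrarily large girth.
\end{abstract}

{\it Keywords}: hereditary class; speed; factorial property; implicit representation

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

The {\it speed} of a class $X$ of graphs is the number $X_n$ of graphs in $X$ with vertex set $\{1,\ldots,n\}$.
A hereditary class is {\it factorial} if $X_n=2^{\Theta(n\log n)}$, and {\it superfactorial} if $X_n$ is not $2^{O(n\log n)}$.
Forests, planar graphs, line graphs, interval graphs and permutation graphs are all factorial.
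The slower classes are well understood \cite{Alekseev97,BBW00,SZ}, but no structural description of the factorial ones is known
(see \cite{SZZ} for recent progress on the slow part of this range).

Three classes keep reappearing in the study of speeds: bipartite, co-bipartite and split graphs. In particular,
\begin{itemize}
\item a hereditary class has speed $2^{o(n^2)}$ if and only if it contains none of these three classes in full \cite{Alekseev93,BT};
\item each minimal factorial class consists of bipartite, of co-bipartite or of split graphs \cite{Alekseev97,BBW00}.
Hence the graphs of these three types in a hereditary class decide whether its speed reaches the factorial range.
\end{itemize}
Lozin, Mayhill and Zamaraev proposed that the same graphs also decide whether the speed stays in that range.

\begin{conjecture}[\cite{LMZ11}]\label{con:LMZ}
A hereditary class $X$ is factorial if and only if the fastest of the following three classes is factorial:
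the bipartite graphs in $X$, the co-bipartite graphs in $X$ and the split graphs in $X$.
\end{conjecture}

This would reduce the study of factorial classes to the study of bipartite graphs.
The conjecture was verified in \cite{LMZ11} for all classes defined by forbidden induced subgraphs with at most $4$ vertices,
and to the best of our knowledge it has remained open since then.

In the present paper, we show that Conjecture~\ref{con:LMZ} is false, and that it stays false under several natural restrictions.
In Section~\ref{sec:struct}, we define a class $\C$ by forbidding finitely many graphs, each with at most $40$ vertices,
and prove that the bipartite, co-bipartite and split graphs in $\C$ admit an implicit representation.
In Section~\ref{sec:perm}, we show that $\C$ nevertheless contains $2^{\Omega(n\log^2 n/\log\log n)}$ perfect graphs on $n$ vertices.
Thus the conjecture fails both for finitely defined classes and for classes of perfect graphs.

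It is then natural to ask how badly the conjecture can fail. In Section~\ref{sec:fast}, we construct, for every $\eps>0$,
a counterexample of speed at least $2^{n^{2-\eps}}$. By a theorem of Alon, Balogh, Bollob\'as and Morris \cite{ABBM}, nothing faster is possible.
In these classes even the perfect graphs form a factorial subclass, so the conjecture cannot be saved by putting all perfect graphs on the list.
In Section~\ref{sec:girth}, we give counterexamples of arbitrarily large girth.

Our approach comes from the work of Alecu, Atminas, Lozin and Malyshev on quasi-chain graphs \cite{quasi}.
They showed that forbidding one small configuration, which makes the neighbourhoods in a bipartite graph nearly nested, forces the graph to be
the symmetric difference $Z\otimes H$ of a chain graph $Z$ and a graph $H$ of degree at most $2$, and they derived an implicit representation from this.
They also showed that the sparse graph $H$ can store an arbitrary permutation.
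We use graphs of the form $Z\otimes H$ in which $H$ stores much more, while $Z$ is designed so that
a bipartite, co-bipartite or split induced subgraph can see only a small part of $H$.

Some other ingredients are also borrowed. The graph $Z$ in Section~\ref{sec:perm} is built on the classical digit-reversal point set,
which has been used to obtain many incidences between points and rectangles \cite{CH,Chazelle}.
Coverings that use each vertex a bounded number of times were studied in \cite{ACLZ,LMZ12}.
Random graphs whose small subgraphs are sparse were used to build hereditary classes with unexpected properties in \cite{BBW01,HH},
and the use of lexicographic powers to avoid large cliques and independent sets goes back to Abbott \cite{Abbott}.
Section~\ref{sec:pre} fixes the terminology and collects the basic tools.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
\label{sec:pre}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

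We consider finite simple graphs. We write $[n]=\{1,\ldots,n\}$, and logarithms are to base $2$.
For a graph $G$, we denote its complement by $\overline G$, the subgraph induced by a set $U$ by $G[U]$, and the neighbourhood of a vertex $v$ by $N_G(v)$ or simply $N(v)$.
If $Z$ and $H$ have the same vertex set, then $Z\otimes H$ is the graph on this set whose edges are the pairs that are edges in exactly one of $Z$ and $H$.
The {\it degeneracy} of $G$ is the least $d$ such that every non-empty subgraph of $G$ has a vertex of degree at most $d$.

We call a set of vertices {\it homogeneous} if it is a clique or an independent set.
A graph is {\it bipartite}, {\it co-bipartite} or {\it split} if its vertices can be partitioned into two independent sets, two cliques, or a clique and an independent set, respectively.
A class is {\it hereditary} if it contains all induced subgraphs of its members,
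and {\it finitely defined} if it consists of all graphs that avoid a given finite list of induced subgraphs.

Two sets are {\it comparable} if one of them contains the other. In particular, equal sets are comparable.
A {\it chain graph} is a bipartite graph in which the neighbourhoods of the vertices of one part are pairwise comparable. Every star is a chain graph.
We will use Dilworth's theorem in the following form.

\begin{fact}[\cite{Dilworth}]\label{fact:dilworth}
If a finite list of sets has no $k+1$ pairwise incomparable members, then it can be partitioned into $k$ sublists of pairwise comparable sets.
\end{fact}

A class admits an {\it implicit representation} \cite{KNR} if the vertices of each of its $n$-vertex graphs can be given labels of $O(\log n)$ bits
in such a way that a function depending only on the class tells from two labels whether the two vertices are adjacent.
Such a class has speed $2^{O(n\log n)}$.

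\begin{fact}[\cite{KNR}]\label{fact:deg}
Every class of bounded degeneracy admits an implicit representation.
\end{fact}

\begin{fact}[\cite{quasi}]\label{fact:xor}
If two classes $Y$ and $Y'$ admit an implicit representation, then so does the class of all graphs $Z\otimes H$ with $Z\in Y$ and $H\in Y'$.
\end{fact}

A {\it $c$-covering} of a graph $G$ is a collection of chain graphs, each a subgraph of $G$, such that every edge of $G$ belongs to at least one of them
and every vertex belongs to at most $c$ of them. The next lemma is a special case of a tool from \cite{ACLZ}.

\begin{lemma}\label{lem:cover}
For each fixed $c$, the graphs that have a $c$-covering admit an implicit representation.
\end{lemma}

\begin{proof}
Consider a chain graph with parts $P$ and $Q$. We can order $Q$ so that the neighbourhood of each vertex of $P$ is an initial segment.
Adjacency is then determined if each vertex of $P$ stores its degree and each vertex of $Q$ stores its position.
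A $c$-covering of an $n$-vertex graph has at most $cn$ non-empty members.
For each member containing a vertex $v$, the label of $v$ records the index of this member, the part containing $v$ and the number described above.
\end{proof}

Finally, the graphs of degree at most $1$ form a hereditary class of bipartite graphs of speed at least $\lfloor n/2\rfloor!$.
Therefore, a superfactorial hereditary class refutes Conjecture~\ref{con:LMZ} as soon as it contains these graphs
and its bipartite, co-bipartite and split graphs admit an implicit representation.

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The class $\C$ and the structure of its three subclasses}
\label{sec:struct}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We define the class $\C$ by excluding four kinds of configurations with incomparable neighbourhoods.

\begin{definition}
A {\it trident} in a bipartite graph is a quadruple $(v;u_1,u_2,u_3)$ of distinct vertices such that
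the three sets $N(u_i)\cap N(v)$ are pairwise incomparable.
\end{definition}

Incomparable sets are non-empty, so the four vertices of a trident lie in the same part and form an independent set.
For each ordered pair $i\ne j$, there is a common neighbour of $v$ and $u_i$ that is non-adjacent to $u_j$.
We choose one such vertex for each pair and call the chosen vertices the {\it witnesses} of the trident.
A trident and its witnesses have at most $10$ vertices together, and the trident survives in every induced subgraph containing these vertices.

Given a split graph with a partition into a clique $K$ and an independent set $I$, we call a vertex $u\in I$ {\it heavy}
if $N(u)\supseteq N(u')$ for some other vertex $u'\in I$ of degree at least $2$.

\begin{definition}
A graph is an {\it obstruction} if it is of one of the following four types.
\begin{itemize}
\item[(O1)] It is bipartite and contains a trident $(v;u_1,u_2,u_3)$ in which $u_1,u_2,u_3$ have degree at least $2$.
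\item[(O2)] It is co-bipartite, and its complement has three vertex-disjoint induced subgraphs, each containing a trident.
\item[(O3)] It has a partition into a clique $K$ and an independent set $I$ such that $I$ contains five vertices with pairwise incomparable neighbourhoods and a common neighbour.
\item[(O4)] It has a partition into a clique $K$ and an independent set $I$ such that $I$ contains five heavy vertices with pairwise incomparable neighbourhoods.
\end{itemize}
We denote by $\C$ the class of graphs that contain no obstruction as an induced subgraph.
\end{definition}

\begin{claim}\label{claim:finite}
Every obstruction contains an induced obstruction with at most $40$ vertices. In particular, $\C$ is finitely defined.
\end{claim}

\begin{proof}
For (O1), keep the trident, its witnesses and two neighbours of each $u_i$, which gives at most $16$ vertices.
For (O2), keep the three tridents and their witnesses, which gives at most $30$ vertices.
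For (O3) and (O4), keep the five vertices $u_1,\ldots,u_5$ and one vertex of $N(u_i)-N(u_j)$ for each of the $20$ ordered pairs $i\ne j$.
In the case of (O3), add the common neighbour. In the case of (O4), add for each $i$ a vertex $u_i'$ showing that $u_i$ is heavy, together with two neighbours of $u_i'$.
This gives at most $5+20+5+10=40$ vertices.
\end{proof}

Without tridents, the neighbourhoods are nearly nested around each vertex. The following lemma turns this local property into a global decomposition.

\begin{lemma}\label{lem:trident}
Every bipartite graph without tridents has a $4$-covering.
\end{lemma}

\begin{proof}
Let $G$ be such a graph, with parts $P$ and $Q$. We may assume that it has no isolated vertices.
For any vertex $v$, no three of the sets $N(u)\cap N(v)$, where $u$ ranges over the part containing $v$, are pairwise incomparable.
Indeed, the set with $u=v$ contains all the others, and three other vertices would form a trident with $v$.

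Let $D\subseteq P$ be an inclusion-wise minimal set such that every vertex of $Q$ has a neighbour in $D$.
By minimality, each $v\in D$ has a neighbour $p_v$ that is adjacent to no other vertex of $D$.
If some $q\in Q$ had three neighbours $v_1,v_2,v_3$ in $D$, then $(q;p_{v_1},p_{v_2},p_{v_3})$ would be a trident.
Hence every vertex of $Q$ has one or two neighbours in $D$.

For each $v\in D$, we use Fact~\ref{fact:dilworth} to partition the vertices of $P$ that have a neighbour in $N(v)$ into two sets $P_v^1$ and $P_v^2$
so that $G[P_v^1\cup N(v)]$ and $G[P_v^2\cup N(v)]$ are chain graphs.
Taken over all $v\in D$, these chain graphs cover the edges of $G$, and each vertex of $Q$ lies in at most four of them.

A vertex $u\in P$ lies in one of these graphs for each $v\in D$ with $N(v)\cap N(u)\ne\emptyset$.
Suppose there are five such vertices $v$. By Fact~\ref{fact:dilworth}, three of the corresponding sets $N(v)\cap N(u)$ are pairwise comparable.
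But then any vertex in the smallest of them has three neighbours in $D$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:implicit}
The bipartite, co-bipartite and split graphs in $\C$ admit an implicit representation.
\end{theorem}

\begin{proof}
Let $G\in\C$. We consider the three types of graphs in turn.

\medskip
{\it Case 1: $G$ is bipartite.} Delete all vertices that have degree at most $1$ in $G$.
The remaining graph has no trident, since $G$ is not of type (O1), and so it has a $4$-covering by Lemma~\ref{lem:trident}.
The edges incident to the deleted vertices form vertex-disjoint stars. Hence $G$ has a $5$-covering.

\medskip
{\it Case 2: $G$ is co-bipartite.} Take a maximal collection of pairwise disjoint sets of at most $10$ vertices, each inducing in $\overline G$ a graph with a trident.
Since $G$ is not of type (O2), this collection has at most two members.
Deleting their vertices from $\overline G$ leaves a bipartite graph without tridents, and the edges lost in this way are covered by at most $20$ stars.
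Hence $\overline G$ has a $24$-covering.

\medskip
{\it Case 3: $G$ is split}, with a clique $K$ and an independent set $I$.
We partition $I$ into the set $I_1$ of vertices of degree at most $1$, the set $I_2$ of heavy vertices and the set $I_3$ of all other vertices.
The edges incident to $I_1$ form vertex-disjoint stars.
Since $G$ is not of type (O4), Fact~\ref{fact:dilworth} shows that the edges incident to $I_2$ are covered by four chain graphs.
The vertices of $I_3$ have pairwise incomparable neighbourhoods, as otherwise one of them would be heavy.
Since $G$ is not of type (O3), each vertex of $K$ lies in at most four of the stars centred at the vertices of $I_3$.
Hence the graph formed by the edges between $K$ and $I$ has a $9$-covering.

\medskip
In each case, $G=Z\otimes H$, where $H$ has a $24$-covering and $Z$ consists of a clique and isolated vertices
(the clique is empty in Case~1, is $V(G)$ in Case~2 and is $K$ in Case~3).
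One bit per vertex suffices to represent $Z$, so the theorem follows from Lemma~\ref{lem:cover} and Fact~\ref{fact:xor}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Permutations and the speed of $\C$}
\label{sec:perm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now show that a graph in $\C$ can store many independent permutations.
As in \cite{quasi}, each permutation is recorded by a matching, and the matchings are added to a graph defined by linear orders.

Fix integers $k\ge2$ and $m\ge1$. We call the elements of $[k]^k$ {\it points}.
A {\it line} is a set of $k$ points that agree in all coordinates but one. There are $k^k$ lines, each point lies on $k$ of them,
and two different lines share at most one point. Let
$$A=\{(x,i): x \mbox{ is a point},\ i\in[m]\},\qquad B=\{(\ell,j): \ell \mbox{ is a line},\ j\in[m]\}.$$
We say that $x$ is the point of the vertex $(x,i)$.
Let $<_1$ be the order on $A$ that compares the sequences $(x_1,\ldots,x_k,i)$ lexicographically,
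and let $<_2$ be the order that compares the sequences $(x_k,\ldots,x_1,-i)$ lexicographically.
Let $Z$ be the graph on $A$ in which two vertices are adjacent if $<_1$ and $<_2$ order them in the same way.
Equivalently, $(x,i)$ and $(y,j)$ are adjacent if and only if $x\ne y$ and the first and the last non-zero entries of $x-y$ have the same sign.

Now let $\pi$ be a family consisting of one permutation $\pi_{x,\ell}$ of $[m]$ for each line $\ell$ and each point $x\in\ell$.
We define $G_\pi$ to be the graph on $A\cup B$ with
\begin{itemize}
\item the edges of $Z$, and
\item an edge between $(x,i)$ and $(\ell,\pi_{x,\ell}(i))$ for each line $\ell$, each $x\in\ell$ and each $i\in[m]$.
\end{itemize}

By construction, $Z$ is a permutation graph. The two properties of such graphs that we need are standard (see \cite{BHW} for the second one),
but we include the short proofs.

\begin{claim}\label{claim:Z}
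The graph $Z$ has the following properties.
\begin{itemize}
\item[(a)] No bipartite induced subgraph of $Z$ or of $\overline Z$ contains a trident.
\item[(b)] If $K$ is a clique of $Z$ and $I$ is an independent set of $Z$ disjoint from $K$, then among any three vertices of $I$ there are two whose neighbourhoods in $K$ are comparable.
\end{itemize}
\end{claim}

\begin{proof}
Write $u\prec v$ if $u<_1v$ and $v<_2u$. This is a strict partial order, and two distinct vertices are non-adjacent in $Z$ if and only if they are related by $\prec$.
The graph $\overline Z$ has such an order too, namely the intersection of $<_1$ and $<_2$.
We use nothing else, so it suffices to argue for $Z$.

To prove (a), let $\{v,u_1,u_2,u_3\}$ be an independent set. It is linearly ordered by $\prec$, so two of the vertices $u_i$ lie on the same side of $v$.
Up to renumbering and reversing $\prec$, we have $u_1\prec u_2\prec v$. Let $q$ be a common neighbour of $u_1$ and $v$.
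If $q$ is non-adjacent to $u_2$, then either $q\prec u_2\prec v$ or $u_1\prec u_2\prec q$, and both are impossible.
Hence $N(u_1)\cap N(v)\subseteq N(u_2)\cap N(v)$.

To prove (b), note that a vertex $u\in I$ cannot satisfy $q\prec u\prec q'$ with $q,q'\in K$, because $K$ is a clique.
So either all non-neighbours of $u$ in $K$ precede $u$, or all of them follow $u$.
Among three vertices of $I$, two are of the same kind. Up to reversing $\prec$, they are vertices $u\prec u'$ preceded by all their non-neighbours in $K$.
Then every non-neighbour of $u$ in $K$ is a non-neighbour of $u'$.
\end{proof}

The next claim describes how the matchings interact with $Z$. Its last part is the reason for the choice of the two orders.

\begin{claim}\label{claim:B}
The graph $G_\pi$ has the following properties.
\begin{itemize}
\item[(a)] The set $B$ is independent, and the neighbourhood of each vertex of $B$ is a clique.
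\item[(b)] Two vertices of $B$ have at most one common neighbour.
\item[(c)] If $K\subseteq A$ is a clique and $a\in K$, then at most two neighbours of $a$ in $B$ have a second neighbour in $K$.
\end{itemize}
\end{claim}

\begin{proof}
A vertex $(\ell,j)$ has exactly one neighbour with point $x$ for each $x\in\ell$, and no other neighbours.
The difference of two distinct points of $\ell$ has only one non-zero entry, which proves (a).
Two vertices of $B$ with the same line have disjoint neighbourhoods, and two different lines share at most one point, which proves (b).

To prove (c), observe that the vertices of $K$ have distinct points and that $<_1$ and $<_2$ coincide on $K$.
Let $(\ell,j)$ be adjacent to $a$ and to another vertex $a'\in K$, and let $t$ be the coordinate that varies along $\ell$.
Let $a''$ be the vertex of $K$ that comes immediately after or immediately before $a$, on the same side as $a'$ (possibly $a''=a'$).
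Since $a''$ lies between $a$ and $a'$ in $<_1$, its point agrees with the points of $\ell$ in the coordinates $1,\ldots,t-1$.
Since it lies between them in $<_2$, the same holds in the coordinates $t+1,\ldots,k$.
Therefore, $\ell$ is the unique line through the points of $a$ and $a''$.
There are at most two possibilities for $a''$, and hence for $\ell$, and $a$ has only one neighbour with a given line.
\end{proof}

\begin{lemma}\label{lem:member}
For every $\pi$, the graph $G_\pi$ is perfect and belongs to $\C$.
\end{lemma}

\begin{proof}
Permutation graphs are perfect, and adding a vertex whose neighbourhood is a clique preserves perfection. So $G_\pi$ is perfect by Claim~\ref{claim:B}(a).
Now suppose that an induced subgraph $F$ of $G_\pi$ is an obstruction.

\medskip
{\it Case 1: $F$ is of type (O1).} Since $F$ has no triangles, Claim~\ref{claim:B}(a) shows that every vertex of degree at least $2$ in $F$ belongs to $A$.
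This applies to $u_1,u_2,u_3$ by assumption, and to $v$ and the witnesses by the definition of a trident.
These vertices therefore induce a bipartite subgraph of $Z$ with a trident, contradicting Claim~\ref{claim:Z}(a).

\medskip
{\it Case 2: $F$ is of type (O2).} Being co-bipartite, $F$ contains at most two vertices of the independent set $B$.
Hence one of the three disjoint subgraphs of $\overline F$ is an induced subgraph of $\overline Z$, which again contradicts Claim~\ref{claim:Z}(a).

\medskip
{\it Case 3: $F$ is of type (O3) or (O4).} Let $K$, $I$ and $u_1,\ldots,u_5\in I$ be as in the definition.
If some $u_i$ had a neighbour in $K\cap B$, then by Claim~\ref{claim:B}(a) it would be adjacent to all of $K$,
and its neighbourhood in $F$ would be comparable with the other four.
So all the sets $N_F(u_i)$ are contained in the clique $K'=K\cap A$.
By Claim~\ref{claim:Z}(b), at most two of the five vertices belong to $A$, and we may assume that $u_1,u_2,u_3\in B$.

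Suppose first that these three vertices have a common neighbour $a\in K'$.
As their neighbourhoods are incomparable, each of them has a second neighbour in $K'$, which contradicts Claim~\ref{claim:B}(c).

Suppose now that they are heavy. For $i=1,2,3$, let $u_i'\in I-\{u_i\}$ satisfy $N_F(u_i')\subseteq N_F(u_i)$ and $|N_F(u_i')|\ge2$.
By Claim~\ref{claim:B}(b), each $u_i'$ belongs to $A$.
Either two of the vertices $u_i'$ coincide or Claim~\ref{claim:Z}(b) applies to them, so in both cases we may assume that $N_F(u_1')\subseteq N_F(u_2')$.
But then $u_1$ and $u_2$ have two common neighbours, contradicting Claim~\ref{claim:B}(b).
\end{proof}

\begin{theorem}\label{thm:speed}
The class $\C$ contains $2^{\Omega(n\log^2 n/\log\log n)}$ perfect graphs with vertex set $[n]$.
\end{theorem}

\begin{proof}
Let $n$ be large, and put
$$k=\left\lfloor\frac{\log n}{2\log\log n}\right\rfloor,\qquad m=\left\lfloor\frac{n}{2k^k}\right\rfloor.$$
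Then $k^k\le\sqrt n$, and hence $m\ge\sqrt n/2-1$ and $k^km\ge n/2-\sqrt n$.
There are $(m!)^{k^{k+1}}$ families $\pi$, and they give pairwise different graphs $G_\pi$ on the same set of $2k^km\le n$ vertices.
To reach exactly $n$ vertices, we extend all permutations to $[m+1]$ by fixing $m+1$.
The resulting graphs have more than $n$ vertices, and we restrict them to one fixed set of $n$ vertices containing the original ones.
The restrictions are still pairwise different, and by Lemma~\ref{lem:member} they are perfect and belong to $\C$.
The logarithm of their number is
$$k^{k+1}\log (m!)\ \ge\ k\cdot k^km\cdot\log(m/e)\ \ge\ \left(\frac18-o(1)\right)\frac{n\log^2n}{\log\log n}.\qedhere$$
\end{proof}

For $x\in\ell$, the vertices $(x,i)$ and $(\ell,j)$ with $i,j\in[m]$ induce a matching with $m$ edges in $G_\pi$. So $\C$ contains all graphs of degree at most $1$.
Together with Claim~\ref{claim:finite} and Theorems~\ref{thm:implicit} and~\ref{thm:speed}, this gives our main result.

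\begin{corollary}\label{cor:main}
Conjecture~\ref{con:LMZ} fails for the finitely defined class $\C$. It also fails for the class of perfect graphs in $\C$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counterexamples of high speed and of large girth}
\label{sec:random}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we no longer ask for finitely defined classes. We again use graphs of the form $Z\otimes H$, but now $Z$ has no large homogeneous sets,
and $H$ ranges over the subgraphs of a graph that is sparse on small sets.
Every bipartite, co-bipartite or split induced subgraph of $Z\otimes H$ is then small, and so it meets few edges of $H$.

We denote by $G(n,p)$ the random graph on $[n]$ in which the edges are present independently with probability $p$.
An event holds {\it with high probability} if its probability tends to $1$ as $n\to\infty$. The following estimate is standard.

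\begin{lemma}\label{lem:random}
For every $\eta>0$, there is an integer $D$ such that for any $p=p(n)>0$, with high probability,
every set of at most $n^{-\eta}/p$ vertices of $G(n,p)$ induces a graph of degeneracy less than $D$.
\end{lemma}

\begin{proof}
Let $d\ge\max\{2,2/\eta\}$ be an integer and $D=2d$. For $1\le s\le n^{-\eta}/p$, the probability that some set of $s$ vertices spans at least $ds$ edges is at most
$$n^s\binom{\binom s2}{ds}p^{ds}\le n^s\left(\frac{esp}{2d}\right)^{ds}\le n^{s-\eta ds}\le n^{-s}.$$
The sum of these bounds tends to $0$, and a graph with $s$ vertices and fewer than $ds$ edges has a vertex of degree less than $D$.
\end{proof}

\subsection{The largest possible speed of a counterexample}
\label{sec:fast}

It is shown in \cite{ABBM} that if a hereditary class $X$ misses at least one bipartite graph, one co-bipartite graph and one split graph,
then $X_n\le2^{n^{2-\eps}}$ for some $\eps>0$ and all large $n$.
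This applies whenever the three subclasses of $X$ are at most factorial. We show that under this much stronger hypothesis the conclusion cannot be improved.

\begin{theorem}\label{thm:fast}
For any $\eps,\kappa\in(0,1)$, there is a hereditary class $X$ containing all graphs of degree at most $1$ such that
\begin{itemize}
\item[(i)] $X_n\ge2^{n^{2-\eps}}$ for all large $n$;
\item[(ii)] the graphs $G\in X$ that have a homogeneous set of size at least $|V(G)|^{\kappa}$ admit an implicit representation.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\gamma=\eps\kappa/8$. By a theorem of Erd\H{o}s \cite{Erdos47}, for every large $w$ there is a graph on $w$ vertices with no homogeneous set larger than $2\log w$.
We may therefore fix a graph $W$ on $w\ge2$ vertices with no homogeneous set larger than $w^\gamma$.
The vertices of the lexicographic power $W^h$ are the words of length $h$ over $V(W)$,
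and two words are adjacent if their letters in the first position where they differ are adjacent in $W$.
The first letters of the words in a homogeneous set of $W^h$ form a homogeneous set of $W$.
So, by induction on $h$, every homogeneous set of $W^h$ has at most $w^{\gamma h}$ vertices.

\begin{claim}\label{claim:power}
The induced subgraphs of the powers of $W$ admit an implicit representation.
\end{claim}

\begin{proof}
Each of the $w!$ linear orders of $V(W)$ defines a lexicographic order on the vertices of the given subgraph.
We label each vertex with its positions in these $w!$ orders.
If two words first differ in the letters $i$ and $j$, then the first word precedes the second for exactly those orders of $V(W)$ in which $i$ precedes $j$.
This set of orders determines the pair $(i,j)$, and hence the adjacency.
\end{proof}

For each $n$, let $Z_n$ be a graph on $[n]$ isomorphic to an induced subgraph of $W^h$, where $n\le w^h<wn$.
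Its homogeneous sets have at most $(wn)^\gamma$ vertices.
Apply Lemma~\ref{lem:random} with $\eta=\eps/4$ and $p=n^{-\eps/2}$.
For every large $n$, we obtain a graph $R_n$ on $[n]$ with at least $n^{2-\eps}$ edges in which every set of at most $n^{\eps/4}$ vertices induces a graph of degeneracy less than $D$.
Choose $n_0$ so that for all $n\ge n_0$ the graph $R_n$ exists and
$$D(wn)^\gamma\le n^{2\gamma}<\lfloor n^{\eps/4}\rfloor.$$

Let $X$ consist of the graphs of degree at most $1$ and of all graphs isomorphic to an induced subgraph of $Z_n\otimes H$,
where $n\ge n_0$ and $H$ is a spanning subgraph of $R_n$.
Different graphs $H$ give different graphs $Z_n\otimes H$, which proves (i).

To prove (ii), we first show that every homogeneous set of $Z_n\otimes H$ has at most $n^{2\gamma}$ vertices.
Otherwise, there is a homogeneous set $S$ with $n^{2\gamma}<|S|\le n^{\eps/4}$.
The graph $R_n[S]$ is $D$-colourable, so it has an independent set $S'$ of size at least $|S|/D>(wn)^\gamma$.
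The graphs $Z_n\otimes H$ and $Z_n$ coincide on $S'$. Thus $S'$ is homogeneous in $Z_n$, which is a contradiction.

Now let $G=Z_n[U]\otimes H[U]$ have a homogeneous set of size at least $|U|^\kappa$.
Then $|U|\le n^{2\gamma/\kappa}=n^{\eps/4}$, and hence $H[U]$ has degeneracy less than $D$.
Therefore, (ii) follows from Claim~\ref{claim:power} and Facts~\ref{fact:deg} and~\ref{fact:xor}.
\end{proof}

Every perfect graph on $n$ vertices has a homogeneous set of size at least $\sqrt n$, and bipartite, co-bipartite and split graphs are perfect.
Taking $\kappa=1/2$, we obtain the following conclusion.

\begin{corollary}
For every $\eps>0$, there is a counterexample to Conjecture~\ref{con:LMZ} that has speed at least $2^{n^{2-\eps}}$ for all large $n$,
and in which the perfect graphs form a factorial class.
\end{corollary}

\subsection{Counterexamples without short cycles}
\label{sec:girth}

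Both constructions above use large cliques. To show that cliques are not needed, we take for $Z$ a graph with large girth and small independent sets,
obtained by the method of Erd\H{o}s \cite{Erdos59}.

\begin{theorem}\label{thm:girth}
For every $g\ge3$, there is a counterexample to Conjecture~\ref{con:LMZ} whose graphs have no cycles of length at most $g$.
Its speed is at least $2^{n^{1+\delta}/4}$ for all large $n$, where $\delta=1/(8g)$.
\end{theorem}

\begin{proof}
Let $p=n^{4\delta-1}$ and $p'=n^{\delta-1}$, and let $Z=G(n,p)$ and $R=G(n,p')$ be independent random graphs.
The following statements hold with high probability.
\begin{itemize}
\item[(1)] {\em The graph $Z$ has no independent set of size $s=\lceil n^{1-3\delta}\rceil$}, since the expected number of such sets is at most $(ne^{-p(s-1)/2})^s$ and $ps\ge n^\delta$.
\item[(2)] {\em The union of $Z$ and $R$ has at most $n^{2/3}$ cycles of length at most $g$}, since their expected number is at most $g(2n^{4\delta})^g=g2^g\sqrt n$.
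\item[(3)] {\em The graph $R$ has maximum degree at most $2n^\delta$ and at least $n^{1+\delta}/3$ edges outside $Z$}, by the Chernoff bound.
\item[(4)] {\em Every set of at most $\sqrt n$ vertices of $Z$, and every set of at most $n^{1-2\delta}$ vertices of $R$, induces a graph of degeneracy less than a constant $D$},
by Lemma~\ref{lem:random} with $\eta=\delta$.
\end{itemize}
For each large $n$, fix two graphs with these properties.
Choose one vertex on each cycle counted in (2), and remove from both graphs all edges incident to the chosen vertices. Then remove from $R$ the edges of $Z$.
The resulting graphs $Z_n$ and $R_n$ are edge-disjoint, and their union has no cycles of length at most $g$.
For all $n$ beyond some $n_0$, the graph $R_n$ has at least $n^{1+\delta}/4$ edges,
and the independent sets of $Z_n$ have at most $n^{1-3\delta}+n^{2/3}\le n^{1-2\delta}/2$ vertices.

As before, let $X$ consist of the graphs of degree at most $1$ and of all graphs isomorphic to an induced subgraph of $Z_n\otimes H$,
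where $n\ge n_0$ and $H$ is a spanning subgraph of $R_n$. This class has the required girth and speed.
Its co-bipartite graphs have at most four vertices and its split graphs are forests, so it remains to find an implicit representation of its bipartite graphs.

Let $G=Z_n[U]\otimes H[U]$ be bipartite. Since $Z_n$ and $H$ are edge-disjoint, both parts of $G$ are independent in $Z_n$.
Hence $|U|\le n^{1-2\delta}$, and $H[U]$ has degeneracy less than $D$ by (4).
If $|U|\le\sqrt n$, then $Z_n[U]$ also has degeneracy less than $D$.
If $|U|>\sqrt n$, we represent $Z_n[U]$ by labelling each vertex with $n$ and with its own number in $[n]$.
These labels have $O(\log|U|)$ bits, and they determine adjacency because the sequence $(Z_n)$ is fixed together with the class.
One more bit tells the two cases apart, and Facts~\ref{fact:deg} and~\ref{fact:xor} complete the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%
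\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have shown that the bipartite, co-bipartite and split graphs in a hereditary class do not decide whether the class is factorial.
This is so for finitely defined classes, for classes of perfect graphs and for classes of large girth,
and in general the speed can be as high as the bound of \cite{ABBM} allows.
Several questions are left open. The conjecture holds when the forbidden induced subgraphs have at most $4$ vertices \cite{LMZ11}
and fails when they may have $40$, a number that we did not try to optimise. Where is the threshold?
We also do not know whether a finitely defined counterexample can have speed $2^{n^{1+\delta}}$ for some $\delta>0$,
or whether it can have bounded clique number. Finally, it would be interesting to determine the speed of $\C$ itself.

\end{document}
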